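# Positive fragments of coalgebraic logics without weak pullbacks: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan, Kurz and Velebil showed that if a set functor preserves weak pullbacks, then the logic of its posetification is the maximal positive fragment of its Boolean logic. We give a necessary and sufficient condition for this conclusion, valid for every set functor, and deduce that preservation of inverse images suffices. We also show that no limit-preservation hypothesis is both necessary and sufficient. Finally, monotone modal logic has no maximal positive fragment presented by monotone operations and rank-one equations.

## 1. Known and new results

Let $T:\mathsf{Set}\to\mathsf{Set}$ be a functor. Write $PX$ for the Boolean algebra of subsets of a set $X$, $P'Y$ for the bounded distributive lattice of upsets of a poset $Y$, and $W:\mathsf{BA}\to\mathsf{DL}$ for the forgetful functor. Sets are regarded as discrete posets, so $P'X=WPX$.

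An *extension* of $T$ is a locally monotone functor $H:\mathsf{Pos}\to\mathsf{Pos}$ that agrees with $T$ on sets. The universal extension is the *posetification* $T'$. Following [1], $T$ and $H$ have finitary logics
$$L:\mathsf{BA}\to\mathsf{BA},\quad \delta_X:LPX\to PTX,\qquad L_H:\mathsf{DL}\to\mathsf{DL},\quad \delta^H_Y:L_HP'Y\to P'HY .$$
There is a unique natural transformation $\beta:L_HW\to WL$ such that
$$W\delta_X\circ\beta_{PX}=\delta^H_X\quad\text{for all sets }X \tag{1}$$
(see Lemma 1). The logic $L_H$ is *the maximal positive fragment* of $L$ if $\beta$ is invertible. We say that $T$ **has property PF** if this holds for $H=T'$.

### Previous results

* Generalising Dunn's positive modal logic [3], Balan, Kurz and Velebil showed that functors preserving weak pullbacks have PF [1, Theorem 6.20]. To my knowledge this is still the best known condition on $T$. They also state that $\beta$ is invertible whenever $H$ preserves coreflexive inserters [1, Corollary 6.17]. That statement needs a correction, given in Section 7.
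* Dahlqvist and Kurz [2] construct, for every $L$, a *positivication* $K$ with $KW\cong WL$. Unlike $L_H$, it is not guaranteed to have a presentation by monotone operations and equations.
* Marti and Venema [7] showed that a finitary functor has a separating set of monotone predicate liftings if and only if it has a normal lax extension. Goncharov, Hofmann, Nora, Schröder and Wild [4] showed that preservation of inverse images suffices for this. As explained in Section 3, separation corresponds to surjectivity of $\beta$. It does not give injectivity, which is completeness of the positive axioms.

### New results

For a finite nonempty set $X$, form the finite lattices
$$\widehat X=\{\bot<X<\top\},\qquad \widetilde X=\{\bot_0<\bot_1<X<\top_0<\top_1\},$$
in which $X$ is an antichain. Let $e:X\to\widehat X$ be the inclusion. For $i=0,1$, let $j_i:\widehat X\to\widetilde X$ fix $X$ and send $\bot,\top$ to $\bot_i,\top_i$. For $u,v\in H\widehat X$ put
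$$u\lhd v\iff Hj_1(u)\le Hj_0(v).$$
Call $u$ *proper* if it lies in the image of $He:TX\to H\widehat X$. Consider two conditions.

* **(S$_X$)** If $s,t\in TX$ and $He(s)\le He(t)$, then $s=t$.
* **(B$_X$)** There is an $n$ such that every chain $u_0\lhd u_1\lhd\dots\lhd u_n$ contains a proper element.

**Theorem A (exact criterion).** *Let $T$ be any set functor and $H$ any extension of $T$.*

1. *$\beta$ is componentwise surjective if and only if (S$_X$) holds for all finite nonempty $X$.*
2. *$\beta$ is invertible if and only if (S$_X$) and (B$_X$) hold for all finite nonempty $X$.*
3. *If $H\widehat X$ is finite, (B$_X$) holds if and only if every $u$ with $u\lhd u$ is proper.*

It follows that PF is decidable for finitely presented functors (Corollary 3).

For $\emptyset\ne A\subseteq B$, the inclusion has a retraction, so we regard $TA$ as a subset of $TB$. The following condition says that $T$ preserves finite nonempty inverse images.

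* **(Inv)** If $f:A\to B$ is a map of finite sets, $C\subseteq B$ and $f^{-1}C\neq\emptyset$, then $Tf(w)\in TC$ implies $w\in T(f^{-1}C)$.

**Theorem B.** *Every functor satisfying (Inv) has PF. In particular, every subfunctor of a weak-pullback-preserving functor has PF.*

When PF fails, one might hope for some other positive logic. An *equational positive fragment* for $T$ is a locally monotone $K:\mathsf{DL}\to\mathsf{DL}$ with $KW\cong WL$ that has a presentation by monotone operations and equations in the sense of [1, §5]. Such equations have rank one. If $T$ has PF, then $L_{T'}$ is an equational positive fragment.

**Theorem C.**

1. *The monotone neighbourhood functor has no equational positive fragment, although $\beta$ is surjective for its posetification. The free-algebra functor of a nontrivial variety with a lattice reduct has no equational positive fragment either.*
2. *Let $M$ be a commutative monoid and $M^{(-)}$ the functor of finitely supported $M$-valued functions. Then $M^{(-)}$ has PF if and only if it has an equational positive fragment, if and only if $M$ is positive ($a+b=0$ implies $a=b=0$).*

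**Theorem D.** *There is a functor $E$ that fails (Inv) and whose iterates $E^k$, $k\ge1$, all have PF, while neither $\prod_kE^k$ nor $\coprod_kE^k$ has an equational positive fragment. Consequently PF is not equivalent to preservation, or weak preservation, of any class of limits.*

In particular, all of the following implications are strict:
$$\text{weak pullback preservation}\ \Rightarrow\ \text{(Inv)}\ \Rightarrow\ \text{PF}\ \Rightarrow\ \beta\text{ is surjective for }T'.$$

## 2. Preliminaries

We use Birkhoff duality between finite posets and finite distributive lattices, and the following facts from [1].

**Posetification** [1, Theorem 4.3, Remark 4.8]. Let $Y$ be a poset with underlying set $|Y|$. Let $R_Y$ be the set of pairs $y\le y'$, with projections $\pi_0,\pi_1$. For $u,v\in T|Y|$, write $u\to v$ if some $w\in TR_Y$ has $T\pi_0(w)=u$ and $T\pi_1(w)=v$. Let $\preceq$ be the transitive closure of $\to$. Then $T'Y$ is the poset quotient of the preorder $(T|Y|,\preceq)$. We write $TY$ for $T|Y|$ and compute with representatives.

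For $w\in T\{1,\dots,n\}$, let $w(y_1,\dots,y_n)$ denote its image under $T(i\mapsto y_i)$. By the definition of $\to$,
$$y_i\le y_i'\text{ for all }i\quad\Longrightarrow\quad w(y_1,\dots,y_n)\preceq w(y_1',\dots,y_n'). \tag{2}$$

**The logics** [1, §2 and §6]. The functors $L$ and $L_H$ are left Kan extensions from the finitely generated free algebras, which are $P(2^n)$ and $P'(\mathbf 2^n)$ respectively. Here $\mathbf 2$ is the two-element chain. By construction, $\delta_{2^n}$ and $\delta^H_{\mathbf 2^n}$ are invertible, $L$ preserves sifted colimits, and $L_H$ preserves enriched sifted colimits.

**Presentations** [1, Proposition 5.11, Theorem 5.16]. A locally monotone endofunctor of $\mathsf{DL}$ has a presentation by monotone operations and equations if and only if it preserves enriched sifted colimits. It then preserves ordinary sifted colimits, in particular reflexive coequalizers.

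Every finite nonempty set is a retract of some $2^n$. Every finite lattice $Y$ is a retract of the poset $\mathbf 2^{|Y|}$, via $y\mapsto{\downarrow}y$ and $A\mapsto\bigvee A$. By naturality,
$$\delta_X\text{ and }\delta^H_Y\text{ are invertible for finite nonempty sets }X\text{ and finite lattices }Y. \tag{3}$$

**Lemma 1.** *There is a unique natural $\beta$ satisfying (1). It is invertible (respectively, surjective) if and only if $\delta^H_X$ is so for every finite nonempty set $X$.*

*Proof.* For $X=2^n$, equation (1) forces $\beta_{PX}=(W\delta_X)^{-1}\delta^H_X$. These maps are natural on finitely generated free Boolean algebras. Every Boolean algebra is canonically a sifted colimit of such algebras, and both $L_HW$ and $WL$ preserve sifted colimits. So the maps extend uniquely to a natural transformation $\beta$.

For an arbitrary set $X$, the maps $L_HWPg$ with $g:X\to2^n$ form a colimit cocone with vertex $L_HWPX$. By naturality, the two sides of (1) agree after composition with each of these maps. Hence (1) holds.

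If the components of $\beta$ at finitely generated free algebras are invertible (surjective), so are their sifted colimits. This proves "if". The converse follows from (1) and (3). ∎

## 3. The exact criterion

Fix an extension $H$ and a finite nonempty set $X$, and put $Q=H\widehat X$. We have $j_0\le j_1$. The map $\rho:\widetilde X\to\widehat X$ that erases subscripts is a common monotone retraction of $j_0$ and $j_1$, and their equalizer is $e$. By Birkhoff duality,
$$P'\widetilde X\ \rightrightarrows\ P'\widehat X\ \xrightarrow{\,P'e\,}\ P'X \tag{4}$$
is a reflexive coequalizer of finite distributive lattices. It is also a coequalizer in $\mathsf{DL}$, because quotients of finite lattices are finite.

Apply $L_H$ to (4) and use (3). We obtain a surjective homomorphism
$$q:P'Q\to L_HP'X$$
which is the coequalizer of the inverse image maps $(Hj_0)^{-1}$ and $(Hj_1)^{-1}$, and which satisfies
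$$\delta^H_X(qU)=(He)^{-1}U. \tag{5}$$

We now compute this coequalizer. The relation $\lhd$ has two basic properties:
$$u\lhd v\ \Rightarrow\ u\le v,\qquad\qquad u'\le u\lhd v\le v'\ \Rightarrow\ u'\lhd v'.$$
The first follows by applying $H\rho$, and the second from monotonicity of $Hj_0$ and $Hj_1$. In particular, $\lhd$ is transitive.

For an upset $U\subseteq Q$ put
$$\partial U=\{v: u\lhd v\text{ for some }u\in U\}.$$
This is an upset contained in $U$, and $\partial$ preserves unions. The set $\partial^nU$ consists of the endpoints of chains $u_0\lhd\dots\lhd u_n$ with $u_0\in U$.

**Lemma 2.** *For upsets $U,V\subseteq Q$, we have $qU\le qV$ if and only if $\partial^nU\subseteq V$ for some $n$.*

*Proof.* Let $N$ be the upset of $H\widetilde X$ generated by $Hj_1[U]$. Applying $H\rho$ shows that $(Hj_1)^{-1}N=U$. By definition, $(Hj_0)^{-1}N=\partial U$. Thus $qU=q\partial U$, which proves "if".

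For the converse, write $U\sqsubseteq V$ if $\partial^nU\subseteq V$ for some $n$, and hence for all larger $n$. This is a preorder. It is compatible with unions and intersections, since
$$\partial^n(U\cup U')=\partial^nU\cup\partial^nU',\qquad \partial^n(U\cap U')\subseteq\partial^nU\cap\partial^nU'.$$
Its symmetric part $\equiv$ is therefore a lattice congruence.

Let $N$ be any upset of $H\widetilde X$. Since $Hj_0\le Hj_1$, and by the definition of $\lhd$,
$$\partial\big((Hj_1)^{-1}N\big)\subseteq(Hj_0)^{-1}N\subseteq(Hj_1)^{-1}N .$$
So $(Hj_0)^{-1}N\equiv(Hj_1)^{-1}N$. These pairs generate the kernel of $q$, which is thus contained in $\equiv$. If $qU\le qV$, then $qU=q(U\cap V)$. Hence $U\sqsubseteq U\cap V$, and so $U\sqsubseteq V$. ∎

**Proof of Theorem A.** By Lemma 1 it suffices to study $\delta^H_X$ for a fixed $X$.

(1) By (5), $\delta^H_X$ is surjective if and only if every subset of $TX$ has the form $(He)^{-1}U$ for an upset $U$. Applied to singletons, this gives (S$_X$). Conversely, (S$_X$) gives $A=(He)^{-1}({\uparrow}He[A])$ for every $A\subseteq TX$.

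(2) Assume (B$_X$) with bound $n$, and suppose $(He)^{-1}U\subseteq(He)^{-1}V$. Let $v\in\partial^nU$, witnessed by a chain $u_0\lhd\dots\lhd u_n=v$ with $u_0\in U$. Some $u_i$ is proper. It lies in $U$, hence in $V$, and so $v\in V$. By Lemma 2, $qU\le qV$. Thus $\delta^H_X$ is injective. If (S$_X$) also holds, it is invertible.

Conversely, suppose $\delta^H_X$ is invertible. Then (S$_X$) holds by part (1). Let $I$ be the set of proper elements. The upsets $Q$ and ${\uparrow}I$ have the same inverse image under $He$. So do the upsets $Q\setminus{\downarrow}I$ and $\emptyset$. By (5), injectivity and Lemma 2, there is an $n$ with
$$\partial^nQ\subseteq{\uparrow}I,\qquad\partial^n(Q\setminus{\downarrow}I)=\emptyset .$$
Consider a chain $u_0\lhd\dots\lhd u_{2n}$. Its first half shows that $u_n\in{\uparrow}I$, and its second half shows that $u_n\in{\downarrow}I$. So $He(s)\le u_n\le He(t)$ for some $s,t\in TX$. By (S$_X$) we have $s=t$, and $u_n$ is proper. This proves (B$_X$).

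(3) An improper $u$ with $u\lhd u$ gives constant chains violating (B$_X$). Conversely, a chain with more than $|Q|$ terms repeats some element $u$, and then $u\lhd u$ by transitivity. ∎

**Remark.** By [1, Theorem 7.1], monotone $n$-ary predicate liftings of $T$ correspond to upsets of $T'(\mathbf 2^n)$. Every map $X\to\mathbf 2^n$ extends monotonically to $\widehat X$, and $\widehat X$ is a retract of a cube. So for $H=T'$, condition (S$_X$) says that monotone predicate liftings separate the elements of $TX$. This is the property studied in [4, 7]. The additional condition needed for PF is (B$_X$).

Call $T$ *finitely presented* if it is given as the quotient of the polynomial functor of a finite finitary signature by finitely many equations $\sigma(\vec x)=\tau(\vec y)$, where $\vec x,\vec y$ are tuples of variables.

**Corollary 3.** *It is decidable whether a finitely presented functor has PF. If all arities are at most $k\geq1$, it suffices to test the sets $X$ with $1\le|X|\le2k$.*

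*Proof.* For each finite $X$, the preorders $T\widehat X$ and $T\widetilde X$ are finite and computable. So (S$_X$) and the condition in Theorem A(3) can be checked.

Let $\emptyset\ne X_0\subseteq X$. The inclusion and any retraction $X\to X_0$ extend, by fixing the added points, to monotone maps commuting with $e,j_0,j_1$. Hence $\preceq$ and $\lhd$ on $T\widehat{X_0}$ are the restrictions of those on $T\widehat X$.

A pair violating (S$_X$) lies in some $TX_0$ with $|X_0|\le2k$. An improper $u$ with $u\lhd u$ lies in some $T\widehat{X_0}$ with $|X_0|\le k$, and is improper there too. So every violation already occurs at size at most $2k$. ∎

## 4. Inverse images suffice

In this section $H=T'$.

**Lemma 4.** *Assume (Inv). Let $Y$ be a finite poset and let $u\preceq v$ in $TY$.*

1. *If $U\subseteq Y$ is a nonempty upset and $u\in TU$, then $v\in TU$.*
2. *If $U\subseteq Y$ is a nonempty downset and $v\in TU$, then $u\in TU$.*

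*Proof.* We may assume $u\to v$, with witness $w\in TR_Y$. In case 1, (Inv) gives $w\in T(\pi_0^{-1}U)$, and $\pi_1$ maps $\pi_0^{-1}U$ into $U$. Case 2 is dual. ∎

**Proof of Theorem B.** We verify the two conditions of Theorem A.

*(S$_X$).* Let $s=u_0\to\dots\to u_m=t$ in $T\widehat X$, with $s,t\in TX$. By Lemma 4, every $u_i$ lies in $T(X\cup\{\bot\})$.

Suppose $u_i\in TX$, and let $w$ witness $u_i\to u_{i+1}$. By (Inv), $w\in T(\pi_0^{-1}X)$. Apply (Inv) again, to the restriction of $\pi_1$ to $\pi_0^{-1}X$. The inverse image of $X\cup\{\bot\}$ under this restriction is $\Delta=\{(x,x):x\in X\}$, so $w\in T\Delta$. Since $\pi_0=\pi_1$ on $\Delta$, we get $u_{i+1}=u_i$. By induction, $s=t$.

*(B$_X$).* Let $u_0\lhd u_1\lhd u_2$. We have $Tj_1(u_0)\in T(\widetilde X\setminus\{\bot_0\})$. By Lemma 4, $Tj_0(u_1)$ lies in the same set. Applying (Inv) to $j_0$ gives $u_1\in T(X\cup\{\top\})$.

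Dually, $Tj_0(u_2)\in T(\widetilde X\setminus\{\top_1\})$. Hence $Tj_1(u_1)$ lies in that set, and $u_1\in T(X\cup\{\bot\})$.

Now apply (Inv) to the inclusion $X\cup\{\top\}\to\widehat X$ and the subset $X\cup\{\bot\}$. It gives $u_1\in TX$. So (B$_X$) holds with $n=2$.

*Subfunctors.* Preservation of weak pullbacks implies (Inv), so it remains to show that (Inv) passes to a subfunctor $S\subseteq T$. If $w\in SA$ and $Sf(w)\in SC$, then $w\in T(f^{-1}C)$. For a retraction $r:A\to f^{-1}C$ we then have $w=Tr(w)=Sr(w)\in S(f^{-1}C)$. ∎

**Example 5.** The functor of subsets of size at most $k$ has PF, as a subfunctor of the powerset functor. For $k\ge3$ it does not preserve weak pullbacks. To see this, map two $k$-element sets onto $\{0,1\}$ with fibre sizes $(k-1,1)$ and $(1,k-1)$. A subset of the pullback that projects onto both sets has at least $2k-2>k$ elements.

**Example 6.** The Aczel–Mendler functor $TX=\{(x,y,z)\in X^3:|\{x,y,z\}|\le2\}$ has PF, as a subfunctor of $(-)^3$. Its posetification does not preserve coreflexive inserters, so it also lies outside the hypothesis of [1, Corollary 6.17].

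Indeed, let $Y=\{a,b<c,d\}$ and $Y^+=\{a,b<z<c,d\}$. The inclusion $Y\to Y^+$ is a coreflexive inserter, obtained by doubling $z$ into a two-element chain. In $TY^+$ we have $(a,a,b)\preceq(z,z,z)\preceq(c,d,d)$.

Suppose there were a $\to$-chain from $(a,a,b)$ to $(c,d,d)$ in $TY$. Triples increase coordinatewise along it, and consecutive triples share an equality between two coordinates. The last triple whose first two coordinates agree must therefore be constant. Its entry would lie above $a,b$ and below $c,d$, which is impossible in $Y$. So $T'Y\to T'Y^+$ is not an embedding.

## 5. An obstruction to every equational positive fragment

A *ladder of height $n$* in $T$ consists of elements $m_0,\dots,m_n\in T\{1,2,3\}$ and $w_0,\dots,w_{n-1}\in T\{1,\dots,5\}$ such that, for distinct variables $a,b,y,z$ and all $i<n$,
$$w_i(a,b,a,b,y)=m_{i+1}(a,b,y),\qquad w_i(a,b,z,z,y)=m_i(a,b,z), \tag{6}$$
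and moreover $m_n(a,b,a)\ne m_n(a,b,b)$.

**Proposition 7.** *If $T$ has an equational positive fragment, then $T'$ satisfies (S$_X$) for all finite nonempty $X$, and the heights of ladders in $T$ are bounded.*

*Proof.* Let $K$ be such a fragment. We use only that $K$ is locally monotone, preserves reflexive coequalizers, and satisfies $KW\cong WL$.

*Step 1: a semantics for $K$.* For a set $A$, let $\theta_A$ be the composite
$$KP'A\cong WLPA\xrightarrow{W\delta_A}WPTA.$$
It is natural in $A$, and invertible for finite nonempty $A$. For a poset $Y$, let $c:|Y|\to Y$ be the identity on elements, and put $\sigma_Y=\theta_{|Y|}\circ KP'c$.

We have $c\pi_0\le c\pi_1$ as maps from the discrete poset $R_Y$ to $Y$. Local monotonicity of $K$ and naturality of $\theta$ give
$$(T\pi_0)^{-1}\sigma_Y(\varphi)\subseteq(T\pi_1)^{-1}\sigma_Y(\varphi)\qquad(\varphi\in KP'Y).$$
So $\sigma_Y(\varphi)$ is a $\preceq$-upset. We have obtained homomorphisms $\sigma_Y:KP'Y\to P'T'Y$ that are natural in $Y$ and invertible on finite nonempty sets.

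*Step 2: separation.* Since $K$ preserves the coequalizer (4), the map $KP'e$ is surjective. Hence
$$\text{every subset of }TX\text{ equals }\sigma_{\widehat X}(\varphi)\cap TX\text{ for some }\varphi\in KP'\widehat X. \tag{7}$$
Applied to singletons, this gives (S$_X$).

*Step 3: ladders.* Let $X=\{a,b\}$ and $A=\{a,b,y\}$. By (7) for $A$, choose $\varphi\in KP'\widehat A$ with
$$\sigma_{\widehat A}(\varphi)\cap TA=TA\setminus TX.$$
Let $\psi\in KP'\widehat X$ be the restriction of $\varphi$ along $\widehat X\subseteq\widehat A$, and put
$$U=\sigma_{\widehat X}(\psi)=\sigma_{\widehat A}(\varphi)\cap T\widehat X .$$
Then $U\cap TX=\emptyset$. Since $\sigma_X$ is injective, $KP'e(\psi)=0$.

Take $q$ and $\partial$ as in Section 3, with $H=T'$. The homomorphism $q\circ\sigma_{\widehat X}$ coequalizes $KP'j_0$ and $KP'j_1$, so it factors through their coequalizer $KP'e$. Therefore $qU=0$. By Lemma 2, $\partial^NU=\emptyset$ for some $N$.

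Now take a ladder of height $n$, and put $u_i=m_i(a,b,\top)\in T\widehat X$. By (2) and (6),
$$m_{i+1}(a,b,\top_1)=w_i(a,b,a,b,\top_1)\preceq w_i(a,b,\top_0,\top_0,\top_1)=m_i(a,b,\top_0).$$
Thus $u_n\lhd u_{n-1}\lhd\dots\lhd u_0$.

The element $m_n(a,b,y)$ is not in $TX$, because the two retractions $A\to X$ send it to different elements. So it lies in the upset $\sigma_{\widehat A}(\varphi)$. By (2), so does $u_n$. Hence $u_n\in U$ and $u_0\in\partial^nU$, which forces $n<N$. ∎

**Proof of Theorem C.** (1) The lattice term $m(a,b,y)=(a\wedge b)\vee((a\vee b)\wedge y)$ satisfies
$$m(z,z,y)=z,\qquad m(a,b,m(a,b,y))=m(a,b,y).$$
The second identity holds because $a\wedge b\le m(a,b,y)\le a\vee b$. Also $m(a,b,a)=a$ and $m(a,b,b)=b$. So in the free-algebra functor of a nontrivial variety with a lattice reduct, the choices
$$m_i=m,\qquad w_i(a,b,a',b',y)=m(a,b,m(a',b',y))$$
give ladders of every height, and Proposition 7 applies.

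The monotone neighbourhood functor $\mathcal M$ sends $X$ to the set of upward closed families of subsets of $X$, with $\mathcal Mf(\alpha)=\{V:f^{-1}V\in\alpha\}$. On finite sets it is the free bounded distributive lattice functor, so it has the same ladders.

It remains to check (S$_X$) for the posetification of $\mathcal M$. If $V$ is an upset of $\widehat X$, then $\pi_0^{-1}V\subseteq\pi_1^{-1}V$. So $\alpha\preceq\alpha'$ and $V\in\alpha$ imply $V\in\alpha'$. Dually, every downset belonging to $\alpha'$ belongs to $\alpha$. Every subset of $X$ is the trace on $X$ of both an upset and a downset of $\widehat X$. Hence $\alpha\preceq\alpha'$ with $\alpha,\alpha'\in\mathcal MX$ forces $\alpha=\alpha'$. By Theorem A, $\beta$ is surjective.

(2) The map $M^{(f)}$ sums weights over the fibres of $f$. If $M$ is positive, the support of $M^{(f)}(w)$ is the image of the support of $w$. So (Inv) holds, and Theorem B gives PF, hence an equational positive fragment.

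If $M$ is not positive, choose $a\ne0$ and $b$ with $a+b=0$, and let $X=\{x,y\}$. By (2),
$$0=a\cdot\bot+b\cdot\bot\ \preceq\ a\cdot x+b\cdot y\ne0 .$$
So (S$_X$) fails, and Proposition 7 excludes an equational positive fragment. ∎

The functor $M^{(-)}$ preserves weak pullbacks only if $M$ is both positive and refinable [6]. So part (2) covers new cases, such as $M=(\mathbb N\setminus\{1\},+)$.

Part (1) shows that the positivication [2] of the logic of $\mathcal M$ has no presentation by monotone operations and rank-one equations. It does not exclude other kinds of axiomatisation; see de Groot [5] for positive monotone modal logic.

## 6. No limit-preservation condition is exact

Let $EX$ be the quotient of $X^3$ by the identifications $(a,a,y)\sim(a,a,y')$. Write $[a,b,y]$ for the class of a triple. Put $\eta(a)=[a,a,a]$, which defines a natural injection $X\to EX$. Let $\eta^k:X\to E^kX$ be its iterate, with $E^0=\mathrm{Id}$.

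**Proof of Theorem D.**

*Step 1: $E$ fails (Inv).* Let $f:\{a,b,y\}\to\{a,y\}$ send $b$ to $a$ and fix $a$ and $y$. Then $Ef[a,b,y]=\eta(a)\in E\{a\}$, but $[a,b,y]\notin E\{a,b\}$.

*Step 2: an extension of $E$.* For a poset $Y$, declare $[a,b,y]\le[a',b',y']$ if at least one of the following holds:

* (i) $a\le a'$, $b\le b'$ and $y\le y'$;
* (ii) each of $a,b$ is below each of $a',b'$.

If $a=b$ or $a'=b'$, then (i) implies (ii). So the definition does not depend on representatives.

Both clauses imply $a\le a'$ and $b\le b'$. Hence composing a comparison of type (ii) with any comparison gives one of type (ii), and transitivity follows. If two elements are each below the other, then $a=a'$ and $b=b'$. Moreover, either both comparisons have type (i) and $y=y'$, or $a=b$. So the relation is antisymmetric.

Call the resulting poset $\bar EY$. The clauses show that $\bar E$ is a locally monotone functor that preserves discrete posets and order embeddings. The same is then true of $\bar E^k$.

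*Step 3: $T=E^k$ has PF.* The underlying set of $\bar E^kY$ is $TY$. Local monotonicity, applied to $\pi_0\le\pi_1:R_Y\to Y$, shows that $\preceq$ is contained in the order of $\bar E^kY$. In particular, $\preceq$ is antisymmetric. Since $\bar E^ke$ is an embedding with discrete domain, (S$_X$) holds for $T'$.

Suppose $u\lhd u$ in $T\widehat X$. Then $Tj_1(u)\preceq Tj_0(u)\preceq Tj_1(u)$, so $Tj_1(u)=Tj_0(u)$. Choose a function $r:\widetilde X\to\widehat X$, not necessarily monotone, with $rj_1=\mathrm{id}$ and $r(\bot_0),r(\top_0)\in X$. Then
$$u=T(rj_1)(u)=T(rj_0)(u)\in TX.$$
As $T\widehat X$ is finite, Theorem A gives PF.

*Step 4: $E^k$ has a ladder of height $k$.* Define elements $m_i^k$ for $0\le i\le k$ and $w_i^k$ for $0\le i<k$ recursively:
$$\begin{aligned}
m_0^k(a,b,y)&=\eta^ky,\\
m_{i+1}^{k+1}(a,b,y)&=[\eta^ka,\ \eta^kb,\ m_i^k(a,b,y)],\\
w_0^{k+1}(a,b,a',b',y)&=[\eta^ka',\ \eta^kb',\ \eta^ky],\\
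w_{i+1}^{k+1}(a,b,a',b',y)&=[\eta^ka,\ \eta^kb,\ w_i^k(a,b,a',b',y)].
\end{aligned}$$
For $i=0$, the first equation of (6) is immediate, and the second is $[\eta^kz,\eta^kz,\eta^ky]=\eta^{k+1}z$. The other cases follow by induction on $k$.

For $a\ne b$ we have $\eta^ka\ne\eta^kb$, so the map $t\mapsto[\eta^ka,\eta^kb,t]$ is injective. By induction, $m_k^k(a,b,a)\ne m_k^k(a,b,b)$.

*Step 5: the coproduct and the product.* By Step 4, $\coprod_kE^k$ has ladders of every height. So does $\prod_kE^k$: use the ladder of height $n$ in coordinate $n$, and in each coordinate $k\neq n$ let every $m_i$ and $w_i$ be $\eta^k$ of its first argument. By Proposition 7, neither functor has an equational positive fragment. In particular, neither has PF.

*Step 6: limits.* In $\mathsf{Set}$, a product of limit cones is a limit cone, and a product of weak limit cones is a weak limit cone. So the functors that preserve, or weakly preserve, a given class of limits are closed under products. By Steps 3 and 5, the functors with PF are not. ∎

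The functor $\coprod_kE^k$ is finitary, and (weak) preservation of a given pullback is inherited by coproducts. So even among finitary functors, PF is not equivalent to (weak) preservation of any class of pullbacks.

## 7. A correction, and the scope of the results

Corollary 6.17 of [1] asserts that $\beta$ is invertible for every extension that preserves coreflexive inserters. This is correct if the extension also preserves finite posets. Indeed, $e$ is the coreflexive inserter of $(j_1,j_0)$. Its preservation says exactly that (S$_X$) holds and that every $u$ with $u\lhd u$ is proper, so Theorem A applies.

Without finiteness the assertion is false. Let $f,g:Y\to Z$ be monotone maps with a common monotone retraction and with inserter $I$. Suppose $\bar Ef[a,b,y]\le\bar Eg[a,b,y]$. In case (i), $a,b,y\in I$. In case (ii), the retraction gives $a=b$, and then $a\in I$. In both cases $[a,b,y]\in\bar EI$.

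As $\bar E$ preserves embeddings, it therefore preserves coreflexive inserters. So does the extension $\coprod_k\bar E^k$ of $\coprod_kE^k$. By Theorem D, its $\beta$ is not invertible. This example also shows that finiteness cannot be dropped from Theorem A(3).

The error lies in the proof of [1, Proposition 6.15], which uses that the square of a coreflexive inserter is exact. Take $f,g$ from $\mathbf 2$ to the four-element chain $g0<f0<g1<f1$. They have a common retraction and $f0\le g1$, but their inserter is empty, so the square is not exact. We have not used that proposition or its consequences. Theorem B thus also gives an independent proof of the main theorem of [1].

Like that theorem, our results concern invertibility of $\beta$. The consequences drawn in and after [1, Corollary 6.21] use only this invertibility, so they hold for every functor with PF: $\mathsf{Alg}(L)$ is a full coreflective subcategory of $\mathsf{Alg}(L_{T'})$, and the two categories have the same initial algebra. We do not claim that $\delta^{T'}_Y$ is injective or surjective for arbitrary non-discrete posets $Y$.
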